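\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Pn}{\mathcal{P}([n])}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\wc}{\omega_{crit}}

\title{A short proof of multicolour chain avoidance in the boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof, with an explicit error term, of the theorem of Spink and Tiba on the weighted number of coloured subsets of the boolean lattice that contain no chain from a prescribed collection. The proof uses neither containers nor supersaturation.
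\end{abstract}

\maketitle

\section{Introduction}

Entropy and containers are two standard methods for counting families of sets with no forbidden configuration. The basic example is the theorem of Kleitman \cite{Kle69}, sharpened by Kleitman and Markowsky \cite{KM75}, that the boolean lattice $\Pn$ has $2^{(1+o(1))N}$ antichains. Here and throughout,
$$N=\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n).$$
Pippenger \cite{Pip99} and Kahn \cite{Kah02} gave entropy proofs of this theorem, and Balogh, Treglown and Wagner \cite{BTW16} gave one by graph containers. Collares and Morris \cite{CM16} treated families without long chains by combining the hypergraph container lemma \cite{BMS15,SaTh15} with balanced supersaturation.

Spink and Tiba \cite{ST19} studied a coloured version of the problem. A \emph{coloured subset} of a poset is a subset $S$ together with a map $c:S\to[m]$. The \emph{word} of a chain in $S$ is the sequence of its colours, read from bottom to top. Fix a collection $\G$ of forbidden words, of lengths between $2$ and $k$, and call $S$ \emph{valid} if no chain in $S$ has its word in $\G$. Let $\Lambda(\G,n)$ be the collection of valid coloured subsets of $\Pn$. The two questions of \cite{ST19} are the following.

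\begin{quest}\label{Q1}
How large is $\Lambda(\G,n)$?
\end{quest}

\begin{quest}\label{Q2}
Form a random coloured subset of $\Pn$ by independently giving each element colour $a$ with probability $p_a$, and omitting it with probability $1-\sum_a p_a$. Let $V$ count the subsets of it that are valid in the inherited colouring. How large is $\E V$?
\end{quest}

Call $\G$ \emph{sparse} if for every colour $a$ it contains a word of the form $aa\cdots a$, and \emph{dense} otherwise. The dense case is covered by the work of Falgas-Ravry, O'Connell, Str\"omberg and Uzzell \cite{FOSU16}. Spink and Tiba settled the sparse case by proving balanced supersaturation for a non-uniform hypergraph of coloured chains and then iterating the container lemma. We know of no other proof of their result.

In this paper we replace both steps by a single random colouring procedure. It outputs each valid coloured subset with such a large probability that there cannot be many of them. The analysis needs only linearity of expectation and Jensen's inequality.

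The closest earlier arguments are the entropy proofs. Pippenger \cite{Pip99} reveals a monotone function on a sparse random sample and then describes the rest of it. Kahn \cite{Kah02}, and Galvin and Tetali \cite{GT04} for graph homomorphisms, reveal a bounded amount of information about each neighbourhood and use Shearer's inequality to divide its cost by the degree. Our proof is modelled on that idea, with the usual random construction of a dominating set \cite[Chapter 1]{AS16} in place of Shearer's inequality. We also use Lubell's averaging over maximal chains \cite{Lub66}, as does \cite{ST19}. What we add is a rule (Definition \ref{listdef}) that assigns a list of colours to each covering pair of the lattice, so that the lists along \emph{every} maximal chain produce no forbidden word. This is why no supersaturation is needed.

\begin{exmp}
Theorem \ref{mainthm} below gives the following estimates.
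\begin{itemize}
\item If $m=1$ and $\G$ consists of the word of length $k$, then we are counting families with no $k$-chain, and there are $2^{(k-1+o(1))N}$ of them. The case $k=2$ is Kleitman's theorem.
\item If $m=2$ and $\G=\{11,21,22\}$, then $|\Lambda(\G,n)|=4^{(1+o(1))N}$. The lower bound comes from using colour $1$ on a middle layer and colour $2$ on the layer above it.
\end{itemize}
\end{exmp}

\subsection{Preliminary definitions and main results}
We follow the terminology of \cite{FOSU16,ST19}. Logarithms are natural, and implied constants depend only on $m$ and $k$.

\begin{defn}
A \emph{template} on a finite poset assigns to each element $x$ a list $T(x)\subseteq[m]$. A coloured subset $S$ is \emph{contained in} $T$ if $c(x)\in T(x)$ for all $x\in S$, and $T$ is \emph{valid} if every coloured subset contained in it is valid. Given weights $\bb=(\beta_1,\ldots,\beta_m)\in(\mathbb{R}_{\ge0})^m$, put
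$$|A|_{\bb}=\sum_{a\in A}\beta_a\quad\text{for }A\subseteq[m],\qquad \omega(\bb,T)=\sum_x\log\big(1+|T(x)|_{\bb}\big).$$
For sparse $\G$, let $\wc(\bb)$ be the largest value of $\omega(\bb,T)$ over valid templates $T$ on finite chains, and let $\wc=\wc(1,\ldots,1)$.
\end{defn}

The maximum exists: in a valid template on a chain each colour lies in at most $k-1$ lists, so at most $m(k-1)$ lists are nonempty. The theorems of Spink and Tiba answer Questions \ref{Q1} and \ref{Q2} as follows.

\begin{thm}[\cite{ST19}]\label{mainthm}
If $\G$ is sparse, then $|\Lambda(\G,n)|=e^{(1+o(1))\wc N}$.
\end{thm}

\begin{thm}[\cite{ST19}]\label{expthm}
If $\G$ is sparse and $\overline p=(p_1,\ldots,p_m)$ is fixed, then $\E V=e^{(1+o(1))\wc(\overline p)N}$.
\end{thm}

\section{Strategy and auxiliary results}

As in \cite{ST19}, both theorems follow from one weighted estimate. Fix a sparse $\G$ and weights $\bb$.

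\begin{defn}
The \emph{measure} of a coloured subset is $\mu(\bb,S)=\prod_{x\in S}\beta_{c(x)}$. The measure of a collection of coloured subsets is the sum of the measures of its members.
\end{defn}

\begin{thm}\label{bigthm}
If $\G$ is sparse, then
$$\Big(1-O\Big(\frac1n\Big)\Big)\wc(\bb)N\ \le\ \log\mu(\bb,\Lambda(\G,n))\ \le\ \wc(\bb)N+O\Big(\frac{\log n}{\sqrt n}\Big)N.$$
\end{thm}

\begin{rmk}
If some $\beta_a$ is positive, then $\wc(\bb)\ge\log(1+\beta_a)>0$, so for fixed $\bb$ we get $\mu(\bb,\Lambda(\G,n))=e^{(1+o(1))\wc(\bb)N}$. If $\bb=0$, both sides equal $1$. This is the weighted theorem of \cite{ST19}. Taking all $\beta_a=1$ gives Theorem \ref{mainthm}. Taking $\bb=\overline p$ gives Theorem \ref{expthm}, since $\E V=\mu(\overline p,\Lambda(\G,n))$ by linearity of expectation.
\end{rmk}

\subsection{Proof of the lower bound of Theorem \ref{bigthm}}
We repeat the construction of \cite{ST19}.

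\begin{proof}[Proof of the lower bound]
Let $A_1,\ldots,A_r$ be the nonempty lists, from bottom to top, of a valid template on a chain that attains $\wc(\bb)$. For $n\ge 2r$, let $T(x)=A_j$ if $|x|=\lfloor n/2\rfloor+j$ with $1\le j\le r$, and let $T(x)=\emptyset$ otherwise. A chain meets these layers in order and at most once each, so $T$ is valid. The coloured subsets contained in $T$ have total measure
$$\prod_{x\in\Pn}\big(1+|T(x)|_{\bb}\big)=e^{\omega(\bb,T)}.$$
As $r\le m(k-1)$, each of the $r$ layers has $(1-O(1/n))N$ elements, and so $\omega(\bb,T)=(1-O(1/n))\wc(\bb)N$.
\end{proof}

\subsection{Proof of the upper bound of Theorem \ref{bigthm} assuming two lemmas}
We will colour $\Pn$ from the bottom up. On reaching $x$ we know which words occur below $x$. If we are also told which words occur below one set just above $x$, then we can rule out every colour for $x$ that would create any other word there. This advice is cheap, because many sets $x$ can share the same set above them.

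The \emph{parents} of a set $x\subsetneq[n]$ are the sets $x\cup\{i\}$ with $i\in[n]\setminus x$. We declare the only parent of $[n]$ to be $[n+1]$, an extra element that is never coloured.

\begin{defn}\label{listdef}
Let $S$ be a coloured subset of $\Pn$. The \emph{profile} $W_S(y)$ of a set $y$ is the set of words of all chains in $S$ that consist of proper subsets of $y$. It always contains the empty word. For any two sets of words $U$ and $U'$, define the list
$$L(U,U')=\{a\in[m]: wa\in U'\text{ for every }w\in U\},$$
where $wa$ is $w$ followed by the letter $a$. For a parent $y$ of $x$, write
$$L_S(x,y)=L\big(W_S(x),W_S(y)\big),\qquad h_S(x,y)=\log\big(1+|L_S(x,y)|_{\bb}\big).$$
\end{defn}

For antichains, the profile just records whether $y$ lies strictly above a member of $S$. The list $L_S(x,y)$ is then nonempty only when this fails for $x$ and holds for $y$, which happens at most once along a maximal chain.

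The following two lemmas are proved in Section \ref{lemsec}.

\begin{lem}\label{parentlem}
There is a random map $x\mapsto x^+$ on $\Pn$ such that each $x^+$ is uniformly distributed over the parents of $x$, and the image $R$ of the map satisfies $\E|R|\le(1+2\log n)2^n/n$.
\end{lem}

\begin{lem}\label{listlem}
Let $S\in\Lambda(\G,n)$.
\begin{enumerate}
\item If $x\in S$ and $y$ is a parent of $x$, then $c(x)\in L_S(x,y)$.
\item If each $x^+$ is uniformly distributed over the parents of $x$, then
$$\E\sum_{x\in\Pn}h_S(x,x^+)\le\wc(\bb)N.$$
\end{enumerate}
\end{lem}

\begin{proof}[Proof of the upper bound assuming Lemmas \ref{parentlem} and \ref{listlem}]
Let $\W$ be the set of words in which each colour occurs at most $k-1$ times, and let $K=2^{|\W|}=O(1)$. Since $\G$ is sparse, every profile of a valid coloured subset is one of the $K$ subsets of $\W$. Generate a random coloured subset $X$ of $\Pn$, not necessarily valid, as follows.
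\begin{enumerate}
\item[(a)] Choose the map $x\mapsto x^+$ of Lemma \ref{parentlem}, with image $R$.
\item[(b)] For each $y\in R$, independently choose a uniformly random set $U_y\subseteq\W$. This is a guess at the profile of $y$.
\item[(c)] Visit the sets $x\in\Pn$ in a fixed order of nondecreasing size. When $x$ is reached, all its proper subsets have been decided, so $W_X(x)$ is known. Let $A=L(W_X(x),U_{x^+})$. Give $x$ each colour $a\in A$ with probability $\beta_a/(1+|A|_{\bb})$, and omit $x$ with the remaining probability $1/(1+|A|_{\bb})$.
\end{enumerate}

Fix $S\in\Lambda(\G,n)$ and condition on the outcome of (a). With probability $K^{-|R|}$ we have $U_y=W_S(y)$ for all $y\in R$. Suppose that this happens, and that all decisions made before $x$ agree with $S$. Then the list used at $x$ is $L_S(x,x^+)$. So the decision at $x$ agrees with $S$ with probability $e^{-h_S(x,x^+)}$ if $x\notin S$, and, by Lemma \ref{listlem}(1), with probability $\beta_{c(x)}e^{-h_S(x,x^+)}$ if $x\in S$. Multiplying over $x$ and then averaging over (a), we obtain
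\begin{align*}
\mathbb{P}(X=S)&\ge\mu(\bb,S)\,\E\exp\Big(-|R|\log K-\sum_x h_S(x,x^+)\Big)\\
&\ge\mu(\bb,S)\exp\big(-\E|R|\log K-\wc(\bb)N\big),
\end{align*}
where the second line uses Jensen's inequality and Lemma \ref{listlem}(2). The probabilities on the left sum to at most $1$ over $S\in\Lambda(\G,n)$. Hence, by Lemma \ref{parentlem},
$$\log\mu(\bb,\Lambda(\G,n))\le\wc(\bb)N+(1+2\log n)\frac{2^n}{n}\log K.$$
The last term is $O(N\log n/\sqrt n)$, as required.
\end{proof}

\section{Random parents and lists}\label{lemsec}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{parentlem}]
Give the elements of $\Pn$ independent uniform labels in $[0,1]$. For $x\ne[n]$ let $x^+$ be the parent of $x$ with the smallest label, and let $[n]^+=[n+1]$. By symmetry, $x^+$ is uniform over the parents of $x$.

Let $q=(2\log n)/n\in[0,1]$. Call $x$ \emph{unlucky} if it has no parent in $\Pn$ with label at most $q$. This has probability $(1-q)^{n-|x|}$, also when $x=[n]$. Each member of $R$ either has label at most $q$ or equals $x^+$ for an unlucky $x$. Therefore
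$$\E|R|\le q2^n+\sum_{x\in\Pn}(1-q)^{n-|x|}=q2^n+(2-q)^n\le\big(q+e^{-qn/2}\big)2^n,$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{listlem}]
For (1), let $w\in W_S(x)$ be the word of a chain in $S$ strictly below $x$. Adding $x$ gives a chain in $S$ strictly below $y$ with word $wc(x)$, so $wc(x)\in W_S(y)$.

For (2), let $x_0\subset\cdots\subset x_n$ be a maximal chain in $\Pn$, and put $x_{n+1}=[n+1]$. Write $W_i=W_S(x_i)$ and $L_i=L(W_i,W_{i+1})$, and note that $W_0\subseteq\cdots\subseteq W_{n+1}$.

We claim that $x_i\mapsto L_i$ is a valid template on the chain. Take indices $i_1<\cdots<i_\ell$ and colours $a_j\in L_{i_j}$. The empty word lies in $W_{i_1}$. If $a_1\cdots a_{j-1}\in W_{i_j}$, then by the definition of $L_{i_j}$ the word $a_1\cdots a_j$ lies in $W_{i_j+1}$, and hence in every later $W_i$. By induction $a_1\cdots a_\ell\in W_{n+1}$. It is thus the word of a chain in $S$, and so is not in $\G$. This proves the claim.

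By the definition of $\wc(\bb)$, every maximal chain therefore satisfies
$$\sum_{i=0}^n h_S(x_i,x_{i+1})\le\wc(\bb).$$
Now choose the chain uniformly at random. Then $x_i$ is a uniform set of size $i$ and, given $x_i$, the set $x_{i+1}$ is a uniform parent of it. Taking expectations gives
$$\sum_{x\in\Pn}\frac{\E\,h_S(x,x^+)}{\binom{n}{|x|}}\le\wc(\bb).$$
Since $h_S\ge0$ and $\binom{n}{|x|}\le N$, part (2) follows.
\end{proof}

\begin{rmk}
The same argument handles the dense case. For arbitrary $\G$, let $\W$ be the set of words of length at most $k$, keep only these words in the profiles, and in the definition of $L(U,U')$ consider only $w\in U$ of length less than $k$. Lemma \ref{listlem}(1) and the claim above still hold, as forbidden words have length at most $k$. Let $M$ be the maximum of $\omega(\bb,T)$ over valid templates on $\Pn$. The template that gives every set of size $i$ the list $L_i$ is valid, so
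$$\E\sum_x h_S(x,x^+)=\E\sum_{i=0}^n\binom ni h_S(x_i,x_{i+1})\le M.$$
Using this in place of Lemma \ref{listlem}(2), and an optimal template for the lower bound, we get
$$M\le\log\mu(\bb,\Lambda(\G,n))\le M+O\Big(\frac{2^n\log n}{n}\Big).$$
\end{rmk}

\end{document}
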